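\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\widetilde{S}^{/\!/}}
\newcommand{\AvA}{\widetilde{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\exc}{exc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Bounded affine permutations.\\
Short proofs for decomposability and enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Madras and Troyka proved that the decomposable affine permutations are
those avoiding the infinite increasing oscillation. They also counted
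the bounded affine permutations of size $n$, exactly and asymptotically.
We give short, self-contained proofs of these results. We find the
oscillation by choosing highest and rightmost entries in turn, with no
use of inversion graphs. We derive the exact formulas from one bijection,
and we rewrite the count in terms of sums of independent uniform random
variables. The asymptotic formula then comes from a single Fourier
integral, with no generating functions or singularity analysis.
\end{abstract}

\section{Introduction}\label{sec-intro}

Affine permutations are periodic analogues of ordinary permutations.
Crites \cite{Crites} studied their enumeration under pattern avoidance,
and Madras and Troyka \cite{MT} introduced a boundedness condition that
leaves finitely many of each size. (Terms not explained here are
collected in Section~\ref{sec-definitions}.)

\begin{defn}\label{def.affine}
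A bijection $\omega\colon\Z\to\Z$ is an \emph{affine permutation of
size $n$} if its displacement $\omega(i)-i$
\begin{enumerate}[(i)]
\item is unchanged when $i$ is replaced by $i+n$, and
\item sums to $0$ over $n$ consecutive values of $i$.
\end{enumerate}
It is \emph{bounded} if every displacement lies strictly between $-n$
and $n$. We write $\E_n$ for the set of bounded ones.
\end{defn}

This paper gives simpler proofs of the main structural theorem and the
main enumerative theorem of \cite{MT}. The first, from
\cite[Sec.~5]{MT}, says that an affine permutation splits into finite
blocks exactly when it avoids the infinite increasing oscillation $\OO$.
It implies that avoiding a finite increasing oscillation forces
boundedness. We prove it in Section~\ref{sec-recognizing}
(Theorem~\ref{thm:oscillation}), together with its consequences for
classes. One of those consequences needs a hypothesis that is omitted in
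\cite{MT}; see Remark~\ref{rem:hypothesis}.

The second, from \cite[Secs.~6--7]{MT}, consists of the exact formula
\begin{equation}\label{eq.exact}
|\E_n|=\sum_{m=0}^n(-1)^{n-m}\binom nm\sum_{k=0}^m\binom{m}{n-k}a(m,k),
\end{equation}
in which $a(m,k)$ is an Eulerian number, a companion formula involving
derangements, and the estimate
\begin{equation}\label{eq.asym}
|\E_n|\sim\sqrt{\frac{3}{2\pi en}}\;2^n\,n!\qquad(n\to\infty).
\end{equation}
We prove these in Sections~\ref{sec-exact} and~\ref{sec-asymp}
(Theorems~\ref{thm:exact} and~\ref{thm:asym}), which can be read without
Section~\ref{sec-recognizing}. No result of \cite{MT} is assumed. The
only theorems that we use without proof are inclusion--exclusion,
dominated convergence and Fourier inversion.

\subsection{Motivation and earlier work}\label{sec-motiv}

The only earlier proofs that we know of are the original ones. To find
$\OO$, Madras and Troyka take a doubly infinite walk in the inversion
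graph, prune it greedily in both directions to an induced path, and then
classify the bijections of $\Z$ whose inversion graph is such a path. We
make the greedy choices in the plot itself. The inequalities that define
$\OO$ are then immediate, so there is nothing to prune or classify.
Taking extreme entries in alternating directions is the idea behind the
proper pin sequences of Brignall, Huczynska and Vatter \cite{BHV}. Here
periodicity lets us extend such a sequence backwards as well as forwards.

The proof of \eqref{eq.asym} in \cite{MT} starts from the derangement
formula. It obtains a local limit law for excedances of derangements
from the bivariate singularity analysis and quasi-powers theory of
\cite[Ch.~IX]{FS}. It then combines this with the De Moivre--Laplace
theorem by means of a lemma on sums of products of two asymptotically
Gaussian arrays. All of these steps can be dropped if one starts from
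\eqref{eq.exact}. The reason is that the Eulerian number describes $m$
uniform variables on $[0,1)$, the binomial coefficient describes $m$
fair bits, and a uniform variable plus a fair bit is again uniform. The
inner sum of \eqref{eq.exact} is therefore $2^m m!$ times one probability
for a sum of independent uniform variables.

The ingredients of this argument are known. Our encoding of $\E_n$ is a
variant of the standard decomposition in \cite[Sec.~6]{MT}. The same
kind of encoding was used for juggling patterns by Buhler, Eisenbud,
Graham and Wright \cite{BEGW} and by Bracken \cite{Bracken}; a special
case of Bracken's Theorem~1 is equivalent to counting affine
permutations with displacements in $(-n,n]$. The link between Eulerian
numbers and uniform variables (Lemma~\ref{lem:uniform}) goes back to a
formula of Laplace and is explicit in Tanny \cite{Tanny}. The proof that
we include is Stanley's \cite{Stanley}, followed by Foata's fundamental
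transformation \cite[Secs.~1.3--1.4]{EC1}. In geometric language, adding
the fair bits leads to slices of the cube $[0,2]^m$, which have been
studied in connection with colored permutations \cite{HJV}. Applying
Fourier inversion to sums of uniform variables is also due to Laplace.
See \cite{HCD,Janson} for the history, and \cite{FR} for a recent Fourier
argument based on Tanny's representation. Our contribution is to put
these facts together for $\E_n$.

\subsection{Definitions and notation}\label{sec-definitions}

We follow the terminology of \cite{MT}. Put $[n]=\{1,\dots,n\}$, and let
$S_n$ be the set of permutations of $[n]$. An \emph{excedance} of
$\pi\in S_n$ is an $i$ with $\pi(i)>i$, and $\exc(\pi)$ is the number of
them. There are $a(n,k)$ permutations in $S_n$ with $k$ excedances, and
$d(n,k)$ of these have no fixed point. In particular
$a(0,0)=d(0,0)=1$.

For $\pi\in S_n$ and $\rho\in S_m$, the \emph{sum} $\pi\oplus\rho$ has
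the values $\pi(1),\dots,\pi(n),n+\rho(1),\dots,n+\rho(m)$. An ordinary
permutation that cannot be written in this way with $n,m\ge1$ is
\emph{indecomposable}. The \emph{infinite sum} ${\oplus}\pi$ sends
$i+kn$ to $\pi(i)+kn$, for $i\in[n]$ and $k\in\Z$. The \emph{shift} of an
affine permutation $\omega$ by $c\in\Z$ is $i\mapsto\omega(i-c)+c$.
Shifts of infinite sums are called \emph{decomposable}. For a set $\CC$
of ordinary permutations, ${\oplus}\CC$ consists of the shifts of
${\oplus}\pi$ for all nonempty $\pi\in\CC$.

Let $\omega$ and $\tau$ be permutations, each ordinary or affine. Then
$\omega$ \emph{contains} $\tau$ if $\omega\circ\phi=\phi'\circ\tau$ for
some strictly increasing maps $\phi,\phi'$ from the domain of $\tau$ to
the domain of $\omega$. Otherwise $\omega$ \emph{avoids} $\tau$. The
ordinary and the affine permutations avoiding all members of a set $R$
form the sets $S(R)$ and $\AvA(R)$. An \emph{affine permutation class}
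is a set of affine permutations that is closed downwards under
containment; an example is $\AvA(R)$. A class is \emph{decomposable}
when all of its members are.

The \emph{infinite (increasing) oscillation} is the affine permutation
of size $2$ given by
\[
\OO(2k-1)=2k+1,\qquad \OO(2k)=2k-2\qquad(k\in\Z).
\]
An indecomposable ordinary permutation contained in $\OO$ is a
\emph{finite oscillation}.

\section{Recognizing decomposable affine permutations}
\label{sec-recognizing}

\begin{thm}\label{thm:oscillation}
\begin{enumerate}[(a)]
\item The decomposable affine permutations are exactly those avoiding
$\OO$.
\item For an affine permutation class $\CC$, the following are
equivalent: $\CC$ is decomposable; $\CC\subseteq\AvA(\OO)$;
$\OO\notin\CC$.
\item For any set $R$ of ordinary permutations, $\AvA(R)$ is
decomposable exactly when $\OO$ contains a member of $R$. Moreover,
$\AvA(R\cup\{\OO\})\subseteq{\oplus}S(R)$, with equality exactly when
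$\pi\oplus\pi\in S(R)$ for all $\pi\in S(R)$.
\item If all members of $R$ are indecomposable, then equality holds in
(c), and $\AvA(R)$ is decomposable exactly when some member of $R$ is a
finite oscillation.
\end{enumerate}
\end{thm}

Call $c\in\Z$ a \emph{cut} of $\omega$ if $\omega(i)<\omega(j)$ whenever
$i\le c<j$.

\begin{lem}\label{lem:cut}
An affine permutation $\omega$ of size $n$ is decomposable if and only
if it has a cut. In that case it is a shift of ${\oplus}\pi$ for some
$\pi\in S_n$, and hence it is bounded.
\end{lem}

\begin{proof}
The shift of an infinite sum by $c$ has the cut $c$. Conversely, if $c$
is a cut, then $\omega$ maps the integers up to $c$ onto the integers up
to some $d$. By periodicity it maps $c+[n]$ onto $d+[n]$. The
displacements on $c+[n]$ sum to $n(d-c)$, so $d=c$. Take
$\pi(i)=\omega(c+i)-c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oscillation}]
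(a) In a decomposable affine permutation, two entries in decreasing
order lie in the same finite block. In $\OO$, the entries at positions
$2k-1$ and $2k+1$ both precede and exceed the entry at $2k+2$. An
occurrence of $\OO$ would thus put infinitely many entries in one block,
which is impossible.

Now suppose that $\omega$, of size $n$, is not decomposable. For
$c\in\Z$, define
\begin{align*}
h(c)&=\text{the position $i\le c$ at which $\omega(i)$ is largest},\\
r(c)&=\text{the largest position $j$ with $\omega(j)<\omega(h(c))$}.
\end{align*}
Both exist because the displacement takes finitely many values. By
Lemma~\ref{lem:cut}, $c$ is not a cut, so $r(c)>c$. Also
$r(c+n)=r(c)+n$. Two of the numbers $0,r(0),r(r(0)),\dots$ are congruent
modulo $n$. Denote the stretch from one to the other by
$c_0<c_1<\dots<c_p=c_0+qn$, and extend it in both directions by
$c_{k+p}=c_k+qn$. Then $c_{k+1}=r(c_k)$ for all $k\in\Z$. Put
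$h_k=h(c_k)$.

The last entry below $\omega(h_k)$ is at $c_{k+1}$, and
$c_{k+2}>c_{k+1}>h_k$. Hence
\begin{equation}\label{eq.values}
\omega(c_{k+1})<\omega(h_k)<\omega(c_{k+2})\qquad(k\in\Z).
\end{equation}
It follows that
$\omega(c_k)<\omega(h_{k-1})<\omega(c_{k+1})<\omega(h_k)$. So
$h_k\ne c_k$. Also $h_k>c_{k-1}$, because no entry up to position
$c_{k-1}$ exceeds $\omega(h_{k-1})$. Therefore
\begin{equation}\label{eq.positions}
c_{k-1}<h_k<c_k\qquad(k\in\Z).
\end{equation}
By \eqref{eq.positions} and \eqref{eq.values}, the maps
\[
\phi(2k-1)=h_k,\quad\phi(2k)=c_k,\qquad
\phi'(2k+1)=\omega(h_k),\quad\phi'(2k-2)=\omega(c_k)
\]
are strictly increasing. They satisfy $\omega\circ\phi=\phi'\circ\OO$,
so $\omega$ contains $\OO$.

(b) The first two conditions are equivalent by (a). The last two are
equivalent because $\CC$ is closed downwards and $\OO$ contains itself.

(c) The first claim is (b) for $\CC=\AvA(R)$. By (a),
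$\AvA(R\cup\{\OO\})$ consists of the shifts of those ${\oplus}\pi$ that
avoid $R$. Each such $\pi$ is in $S(R)$, which gives the inclusion.
Equality means that ${\oplus}\pi$ avoids $R$ for every nonempty
$\pi\in S(R)$, that is, that all finite sums $\pi\oplus\dots\oplus\pi$
do. By repeated doubling, this is equivalent to the stated condition.

(d) An indecomposable pattern that occurs in $\pi\oplus\pi$ occurs in
$\pi$. Now apply (c) and the definition of a finite oscillation.
\end{proof}

Part (d) and Lemma~\ref{lem:cut} give the following.

\begin{cor}
An affine permutation that avoids some finite oscillation is bounded.
\hfill$\square$
\end{cor}

\begin{expl}
Let $\omega$ have size $6$ and values $2,7,-2,-1,9,6$ on $[6]$, as in
\cite[Fig.~1]{MT}. Iterating $r$ gives $0,4,10,16,\dots$, so we may take
$c_k=4+6k$ and $h_k=2+6k$. The resulting copy of $\OO$ has the values
$\dots,7,-1,13,5,19,11,\dots$.
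\end{expl}

\begin{rem}\label{rem:hypothesis}
In \cite{MT}, the equality in (c) is stated for every $R$. It fails for
$R=\{2143\}$, since $21$ avoids $2143$ and ${\oplus}21$ does not. Our
statement gives the equality for every $R$ for which it is true.
\end{rem}

\section{Exact enumeration}\label{sec-exact}

A \emph{marked permutation} of size $n$ is a pair $(\pi,M)$ with
$\pi\in S_n$, $M\subseteq[n]$ and $|M|=\exc(\pi)$. The elements of $M$
are called \emph{marked}; they need not be excedances.

\begin{lem}\label{lem:marked}
The set $\E_n$ is in bijection with the marked permutations of size $n$
that have no marked fixed point.
\end{lem}

\begin{proof}
A map $\omega\colon\Z\to\Z$ satisfying condition (i) of
Definition~\ref{def.affine} is bijective exactly when it reduces modulo
$n$ to some $\pi\in S_n$. The residue class of $\pi(i)-i$ has two
representatives in $(-n,n]$. The smaller is
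$\pi(i)-i-n\one_{\{\pi(i)>i\}}$, which lies in $(-n,0]$, and the larger
is $n$ more. So the formula
\[
\omega(i)=\pi(i)-n\one_{\{\pi(i)>i\}}+n\one_{\{i\in M\}}
\qquad(i\in[n])
\]
matches the pairs $\pi\in S_n$, $M\subseteq[n]$ with the bijections that
satisfy (i) and have displacements in $(-n,n]$. Summing over $i$ shows
that (ii) is equivalent to $|M|=\exc(\pi)$. The displacement $n$ occurs
precisely at the marked fixed points.
\end{proof}

\begin{thm}\label{thm:exact}
For every $n\ge1$,
\begin{enumerate}[(a)]
\item $\displaystyle|\E_n|=\sum_{m=0}^n\binom nm
      \sum_{k=0}^m\binom mk d(m,k)$;
\item $\displaystyle|\E_n|=\sum_{m=0}^n(-1)^{n-m}\binom nm
      \sum_{k=0}^m\binom m{n-k}a(m,k)$.
\end{enumerate}
\end{thm}

\begin{proof}
We count the pairs in Lemma~\ref{lem:marked}. Note that deleting fixed
points and relabelling in order does not change the number of
excedances.

For (a), choose the $m$ points that $\pi$ moves, a derangement of them
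with $k$ excedances, and $k$ of them to be marked.

For (b), fix $J\subseteq[n]$ with $|J|=n-m$. To make every element of
$J$ a marked fixed point, we permute the other $m$ points, say with $k$
excedances, and choose the $n-k$ unmarked points among them. This can be
done in $\sum_k\binom m{n-k}a(m,k)$ ways. Now apply inclusion--exclusion
over $J$.
\end{proof}

\section{Asymptotic enumeration}\label{sec-asymp}

\subsection{Sums of uniform random variables}

Let $U_1,U_2,\dots$ be uniform on $[0,1)$ and let $B_1,B_2,\dots$ be
uniform on $\{0,1\}$, all independent. The variables $U_i+B_i-1$ are
then independent and uniform on $[-1,1)$. Put
\[
T_m=\sum_{i=1}^m(U_i+B_i-1)\qquad(m\ge0).
\]
We include the proof of the following classical fact for completeness.

\begin{lem}[\cite{Tanny,Stanley}]\label{lem:uniform}
For $m,k\ge0$, we have
$\PP(\lfloor U_1+\dots+U_m\rfloor=k)=a(m,k)/m!$.
\end{lem}

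\begin{proof}
The case $m=0$ is trivial. Let $V_i$ be the fractional part of
$U_1+\dots+U_i$. It is uniform given $U_1,\dots,U_{i-1}$, so the $V_i$
are independent and uniform, and the relative order of $V_1,\dots,V_m$
is a uniformly random $w\in S_m$. The integer part of the partial sum
rises by $1$ when $V_i<V_{i-1}$ and is otherwise unchanged. Thus
$\lfloor U_1+\dots+U_m\rfloor$ counts the letters of $w$ that are
smaller than their left neighbour.

Break the word $w$ before each left-to-right maximum. Let $\pi$ send
each letter to the preceding letter of its segment, and the first letter
of each segment to the last. The letters just counted are exactly the
excedances of $\pi$. The map $w\mapsto\pi$ is a bijection of $S_m$: to
recover $w$, write each cycle of $\pi^{-1}$ with its largest letter
first, and list the cycles in increasing order of these letters.
\end{proof}

\begin{prop}\label{prop:prob}
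For every $n\ge1$,
\begin{equation}\label{eq.prob}
\frac{|\E_n|}{2^n\,n!}
=\sum_{0\le j\le n/2}\frac{(-1/2)^j}{j!}\,\PP(j\le T_{n-j}<j+1).
\end{equation}
\end{prop}

\begin{proof}
We have
$\lfloor T_m\rfloor+m=\lfloor U_1+\dots+U_m\rfloor+(B_1+\dots+B_m)$, and
the two terms on the right are independent. By Lemma~\ref{lem:uniform},
\[
\PP(\lfloor T_m\rfloor=n-m)
=\frac1{2^m\,m!}\sum_{k=0}^m\binom m{n-k}a(m,k).
\]
Substitute this in Theorem~\ref{thm:exact}(b) and put $j=n-m$. The terms
with $j>n/2$ vanish, since then $T_{n-j}\le n-j<j$.
\end{proof}

For instance, \eqref{eq.prob} gives
$|\E_3|=48\left(\frac13-\frac12\cdot\frac18\right)=13$.

\subsection{Passing to the limit}

We use Fourier inversion in the following form
\cite[Sec.~XV.3]{Feller}: a random variable whose characteristic
function $\varphi$ is integrable has the density
$x\mapsto\frac1{2\pi}\int_{-\infty}^{\infty}\varphi(t)e^{-itx}\,dt$.

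\begin{thm}\label{thm:asym}
As $n\to\infty$, we have
$\displaystyle|\E_n|\sim\sqrt{\frac3{2\pi en}}\;2^n\,n!$.
\end{thm}

\begin{proof}
The characteristic function of $T_m$ is $s(t)^m$, where
$s(t)=(\sin t)/t$ and $s(0)=1$. From $\sin t=2\sin(t/2)\cos(t/2)$ we get
$|s(t)|\le|\cos(t/2)|$ and $|t\,s(t)/2|\le|\sin(t/2)|$. Squaring and
adding gives $s(t)^2(1+t^2/4)\le1$. So for $n\ge4$, $0\le j\le n/2$ and
all real $t$,
\begin{equation}\label{eq.dom}
\bigl|s(t/\sqrt n)\bigr|^{n-j}
\le\Bigl(1+\frac{t^2}{4n}\Bigr)^{-n/4}
\le\frac1{1+t^2/16},
\end{equation}
where the last step is Bernoulli's inequality. The right side has
integral $4\pi$ over the real line. Fourier inversion therefore applies
to $T_{n-j}$, and after rescaling $t$ by $\sqrt n$ it yields
\[
q_{n,j}:=\sqrt n\;\PP(j\le T_{n-j}<j+1)
=\frac1{2\pi}\int_j^{j+1}\!\!\int_{-\infty}^{\infty}
s(t/\sqrt n)^{n-j}\,e^{-itx/\sqrt n}\,dt\,dx.
\]
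By \eqref{eq.dom}, $0\le q_{n,j}\le2$. For fixed $j$, $t$ and $x$, the
integrand tends to $e^{-t^2/6}$, because
$s(t/\sqrt n)=1-t^2/(6n)+O(n^{-2})$. Dominated convergence, with the
bound \eqref{eq.dom}, gives
\[
\lim_{n\to\infty}q_{n,j}
=\frac1{2\pi}\int_{-\infty}^{\infty}e^{-t^2/6}\,dt
=\sqrt{\frac3{2\pi}}\qquad\text{for each }j\ge0.
\]
Now multiply \eqref{eq.prob} by $\sqrt n$. The $j$th term has absolute
value at most $2/j!$, so we may take the limit term by term:
\[
\frac{\sqrt n\,|\E_n|}{2^n\,n!}
=\sum_{0\le j\le n/2}\frac{(-1/2)^j}{j!}\,q_{n,j}
\;\longrightarrow\;e^{-1/2}\sqrt{\frac3{2\pi}}.\qedhere
\]
\end{proof}

\end{document}
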